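\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}

\title{Optimal Regularity of Particle Paths and the Growth Rate of the Density Gradient for the Compressible Navier--Stokes Equations with Slip Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

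\begin{abstract}
We study the barotropic compressible Navier--Stokes equations with slip boundary conditions in smooth bounded domains. When vacuum is present, the density gradient of the known global solutions grows at least exponentially, while the standard upper bound is doubly exponential. When the density is merely bounded, the standard estimate for the particle flow loses H\"older regularity as time increases. We prove that neither the doubly exponential growth nor this loss ever occurs. The gradient grows at most like $e^{Ct^2}$. For planar flows with constant viscosities, and for axisymmetric flows in a solid torus, it grows exactly exponentially. For bounded densities the particle flow has the modulus of continuity $r\exp(C\sqrt{\log(1/r)})$, and a three-dimensional solution of small energy shows that this modulus is optimal. The proofs rest on a new dissipation inequality that holds along every single particle path.
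\end{abstract}

\section{Introduction}

A viscous barotropic gas without external forces obeys
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-\mu\Delta u-\na\big((\mu+\lambda)\div u\big)+\na P(\rho)=0,
\end{cases}
\end{equation}
where $\rho\ge0$ is the density, $u$ is the velocity, and $P(\rho)=a\rho^\gamma$ with $a>0$, $\gamma>1$. The gas fills a bounded domain $\Om\subset\R^d$ of class $C^\infty$, with $d=2$ or $3$. The viscosity $\mu>0$ is constant. The viscosity $\lambda$ is a constant or a $C^1$ function of $\rho\in[0,\infty)$, and $2\mu+d\lambda\ge0$. We prescribe initial data $(\rho_0,u_0)$ and the slip condition
\begin{equation}\label{slip}
u\cdot n=0,\qquad \curl u\times n=-Au\qquad\text{on }\pa\Om,
\end{equation}
where $A$ is a symmetric matrix field. In the plane we use the usual scalar analogue.

Global solutions near a constant state go back to Matsumura--Nishida \cite{MN}, and weak solutions with large data to Lions \cite{Lions} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. Hoff \cite{H95,H05} constructed solutions of small energy with bounded, possibly discontinuous, density. Huang--Li--Xin \cite{HLX} obtained classical solutions of small energy with vacuum in $\R^3$. Cai--Li \cite{CL} obtained both kinds of solutions in three-dimensional bounded domains under \eqref{slip}. For the planar model $\lambda=\rho^\beta$ of Vaigant--Kazhikhov \cite{VK}, Fan--Jiang--Li--L\"u \cite{FJLL} recently treated arbitrarily large data under slip conditions for all $\beta>1$. This theory leaves two questions about small scales open.

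The first is how fast small scales form. Building on Li--Xin \cite{LX}, Cai and Li showed that a single vacuum point forces $\|\na\rho(t)\|_{L^q}\ge Ce^{ct}$ for $q>3$. Lower bounds of the same form appear in \cite{FL,FJLL}. The upper bounds come from a logarithmic inequality of Beale--Kato--Majda type \cite{BKM}, which gives $\exp(Ce^{Ct})$. We know of no better upper bound for these solutions.

The second is how regular the particle flow is when the density is only bounded. Hoff--Santos \cite{HS} proved that the velocity is log-Lipschitz, so that the flow is H\"older continuous with an exponent that decreases in time. Lipschitz bounds are available when the density has additional tangential regularity \cite{DFP,LZ}.

In both questions the known bound is the one familiar from the planar Euler equations. For those equations it is attained, by the examples of Kiselev--\v Sver\'ak \cite{KS} and Bahouri--Chemin \cite{BC}. We show that \eqref{ns} behaves differently.

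We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $\bar\rho>0$ for the mean density, which is conserved. We put $\dot u=u_t+u\cdot\na u$, $L=e\diam\Om$, and
\[
\nu(\rho)=2\mu+\lambda(\rho),\qquad F=\nu(\rho)\div u-P(\rho)+P(\bar\rho).
\]
Thus $F$ is the effective viscous flux. Our results hold in the following class, which contains the solutions of \cite{CL} and \cite{FJLL} (Lemma \ref{relax}).

\begin{definition}\label{def}
Let $d<q<\infty$. Consider a global weak solution of \eqref{ns} with $u\cdot n=0$, whose continuity equation holds in renormalized form up to the boundary. We call it \emph{relaxing} if there are $\hat\rho,\eta,M>0$ such that $0\le\rho\le\hat\rho$ and
\begin{equation}\label{H}
\int_0^\infty e^{\eta t}m(t)\,dt\le M,
\end{equation}
where
\[
m=\|F\|_{W^{1,q}}+\|\curl u\|_{W^{1,q}}+\|u\|_{W^{1,q}}+\|\rho-\bar\rho\|_q .
\]
We call it \emph{strong} if also $\rho\in C([0,T];W^{1,q})$ and $u\in L^1(0,T;W^{2,q})$ for all $T<\infty$.
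\end{definition}

The particle flow $X(t,y)$ of a relaxing solution is defined by $\pa_tX=u(X,t)$, $X(0,y)=y\in\overline\Om$. We set
\[
\Lambda(t)=\sup_{y\in\overline\Om}\int_0^t|\na u(X(s,y),s)|\,ds .
\]
The first theorem excludes doubly exponential growth.

\begin{theorem}\label{th1}
Let $d\in\{2,3\}$. For every strong relaxing solution there is a constant $C$ such that, for all $t\ge0$,
\[
\Lambda(t)\le C(1+t)^2,\qquad \|\na\rho(t)\|_q\le e^{C(1+t)^2}.
\]
\end{theorem}

In the plane we find the exact rate. Let
\begin{equation}\label{psi}
\kappa=\frac{P(\bar\rho)}{\nu(0)},\qquad \psi(\rho)=\frac{P(\bar\rho)-P(\rho)}{\kappa\,\nu(\rho)} .
\end{equation}

\begin{theorem}\label{th2}
Let $d=2$. Suppose that $\lambda$ is constant or, more generally, that
\begin{equation}\label{K}
\lambda(\rho)\ge\lambda(0)\quad\text{and}\quad \frac{1-\psi(\rho)}{\rho}\ \text{ is nondecreasing}\qquad\text{for }0<\rho\le\bar\rho .
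\end{equation}
Then every strong relaxing solution satisfies $\Lambda(t)\le C(1+t)$ and $\|\na\rho(t)\|_q\le Ce^{Ct}$. If $\rho_0$ vanishes at some point, then
\begin{equation}\label{two}
C^{-1}e^{t/C}\le\|\na\rho(t)\|_q\le Ce^{Ct}\qquad(t\ge0).
\end{equation}
\end{theorem}

The third theorem needs no regularity of the density.

\begin{theorem}\label{th3}
Let $d\in\{2,3\}$ and let $\lambda$ be constant. For every relaxing solution, all $t\ge0$ and all $y\ne y'$ in $\overline\Om$,
\begin{equation}\label{mod}
\left|\sqrt{\log\frac{L}{|X(t,y)-X(t,y')|}}-\sqrt{\log\frac{L}{|y-y'|}}\,\right|\le C(1+t).
\end{equation}
In particular, $X(t,\cdot)$ and its inverse have the modulus of continuity
\[
r\exp\big(C(1+t)\sqrt{\log(L/r)}\big).
\]
\end{theorem}

Some remarks follow.

\begin{remark}
By Theorem \ref{th3}, at every time the flow and its inverse are H\"older continuous of every order less than one. Hence the flow preserves the Hausdorff dimension of every set, for instance of a density interface or of the boundary of a vacuum region.
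\end{remark}

\begin{remark}\label{rK}
For constant $\lambda$ we have $1-\psi=(\rho/\bar\rho)^\gamma$, so \eqref{K} holds. For $\lambda=\rho^\beta$ we have $1-\psi=(\rho^\beta+2\mu(\rho/\bar\rho)^\gamma)/(2\mu+\rho^\beta)$. The derivative of $\log(1-\psi)$ with respect to $\log\rho$ is at least $\min\{\beta,\gamma\}-\beta\rho^\beta/(2\mu)$. So \eqref{K} holds if
\begin{equation}\label{K2}
\beta\bar\rho^{\,\beta}\le2\mu(\min\{\beta,\gamma\}-1).
\end{equation}
This restricts the mean density only, not the energy or the maximum of the density.
\end{remark}

\begin{remark}
For general three-dimensional flows we do not determine the exact rate. With vacuum, $\log\|\na\rho(t)\|_q$ lies between $ct$ and $Ct^2$ for large $t$, and closing this gap remains open. We also make no claim about the no-slip condition.
\end{remark}

The square root in Theorem \ref{th3} cannot be improved.

\begin{theorem}\label{th4}
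Let $\Om$ be the unit ball of $\R^3$, let $A=0$, and let $\lambda$ be constant. There is a relaxing solution of \eqref{ns}--\eqref{slip} with $u_0=0$ and arbitrarily small energy that has the following property. There are $c,T>0$ and points $y_k\ne y_k'$ tending to $0$ such that, for all $k$ and all $t\in[0,T]$,
\[
|X(t,y_k)-X(t,y_k')|\ge c\,|y_k-y_k'|\exp\Big(ct\sqrt{\log(1/|y_k-y_k'|)}\Big).
\]
\end{theorem}

Combined with the existence theorems recalled in Lemmas \ref{lCL} and \ref{lF}, these results give the following unconditional statements.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] The classical solutions of Cai--Li satisfy $\|\na\rho(t)\|_q\le e^{C(1+t)^2}$ for $3<q<6$. Their weak solutions satisfy \eqref{mod}.
\item[(ii)] Let $\Om$ be a solid torus of revolution whose closure does not meet the axis, and let $A$ and the data be axisymmetric. If $\rho_0$ vanishes at a point, the classical solution of Cai--Li satisfies \eqref{two}.
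\item[(iii)] The planar solutions of Fan--Jiang--Li--L\"u, whose data may be arbitrarily large, satisfy $\|\na\rho(t)\|_q\le e^{C(1+t)^2}$. They satisfy \eqref{two} if \eqref{K2} holds and $\rho_0$ vanishes at a point.
\end{enumerate}
\end{corollary}

We now describe the ideas. Up to a decaying error, $u=-\kappa\na\Delta^{-1}\psi(\rho)$, where $\psi=1$ in vacuum and $\psi=0$ at equilibrium. This is the velocity law of the aggregation patches studied in \cite{BLL}. As in \cite{KS,EJ}, the relative velocity at distance $r$ from a particle $X(t)$ is linear up to an error $O(r)$. Its matrix is $-\kappa E_r$, where $|E_r|\le C\log(1/r)$. The classical estimates use only this bound.

The first new observation is that the weighted amount of vacuum
\[
\mathcal D(t)\approx\int_{|x-X(t)|>r}\frac{\psi(\rho)}{|x-X(t)|^d}\,dx,
\]
which is also at most $C\log(1/r)$ in size, satisfies
\begin{equation}\label{idea}
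\mathcal D'+c|E_r|^2\le C\log(1/r).
\end{equation}
The reason is that differentiating $|x|^{-d}$ along a symmetric trace-free linear field produces the kernel that generates $E_r$. The contributions of all scales therefore add up to a square. So along each path $|E_r|$ is only of size $\sqrt{\log(1/r)}$ on average in time. The second observation is that in the plane the right side of \eqref{idea} can be replaced by a constant. This follows from an exact positivity formula. We derive it by symmetrizing a kernel, in the spirit of Melnikov--Verdera \cite{MV}, and then integrating over straight lines. Finally, in the example of Theorem \ref{th4} a vacuum cone is arranged so that at every moment about $\sqrt N$ of the first $N$ dyadic scales contribute to the strain.

Section \ref{s2} collects known results and treats the boundary by reflection. Sections \ref{s3} and \ref{s4} prove \eqref{idea} and its planar refinement. Theorems \ref{th1}--\ref{th3} and Corollary \ref{cor} are proved in Section \ref{s5}, and Theorem \ref{th4} in Section \ref{s6}.

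\section{Preliminaries}\label{s2}

We begin with the two existence theorems to which our results apply.

\begin{lemma}[{\cite[Theorems 1.1, 1.3, 1.4, Lemmas 2.9, 2.10, 3.5, Proposition 3.1]{CL}}]\label{lCL}
Let $d=3$, let $\lambda$ be constant and $3<q<6$. Let $A$ be smooth, and assume one of the following:
\begin{itemize}
\item $\Om$ is simply connected and $A$ is positive semi-definite;
\item $2\mu+3\lambda>0$, and $A+\na n+(\na n)^{\rm tr}$ is positive semi-definite, and is positive definite on a set of positive area if $\Om$ is axisymmetric.
\end{itemize}
For each $M_0$ there is $\varepsilon>0$ with the following property. Let $0\le\rho_0\le M_0$ and $\|u_0\|_{H^1}\le M_0$, let $u_0$ satisfy \eqref{slip}, and let
\[
\int_\Om\Big(\frac12\rho_0|u_0|^2+\rho_0\int_{\bar\rho}^{\rho_0}\frac{P(s)-P(\bar\rho)}{s^2}\,ds\Big)dx\le\varepsilon .
\]
Suppose in addition that $\rho_0,P(\rho_0)\in W^{2,q}$, $u_0\in H^2$ and $\mu\Delta u_0+(\mu+\lambda)\na\div u_0-\na P(\rho_0)\in\sqrt{\rho_0}\,L^2$. Then there is a unique global classical solution. It has the regularity of a strong solution, $\rho\le2M_0$, and
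\begin{gather}
\sup_{t>0}\|\na u\|_2^2+\int_0^\infty\big(\|\sqrt\rho\,\dot u\|_2^2+\min\{1,t\}\|\na\dot u\|_2^2\big)dt\le C,\label{c1}\\
\|\rho-\bar\rho\|_6+\|u\|_{W^{1,6}}+\|\sqrt\rho\,\dot u\|_2^2\le Ce^{-\eta_0t}\qquad(t\ge1),\label{c2}\\
m\le C(\|\rho\dot u\|_q+\|\na u\|_2+\|\rho-\bar\rho\|_q),\quad \|\dot u\|_6\le C(\|\na\dot u\|_2+\|\na u\|_2^2).\label{c3}
\end{gather}
The constants do not depend on the higher norms of the data. Without the additional assumptions, a global weak solution is obtained as a limit of such classical solutions. The densities converge in $C([0,T];L^p)$ for all finite $p$ and $T$.
\end{lemma}

\begin{lemma}[{\cite[Theorems 1.1, 1.2 and Section 2.1]{FJLL}}]\label{lF}
Let $d=2$, $q>2$, $P=\rho^\gamma$ and $\lambda=\rho^\beta$ with $\beta,\gamma>1$. Impose $u\cdot n=0$ and $\pa_2u_1-\pa_1u_2=-A\,u\cdot(n_2,-n_1)$ on $\pa\Om$, where $A\ge0$ is smooth and not identically zero. Let $0\le\rho_0\in W^{1,q}$ have positive mass, and let $u_0\in H^1$ be tangent to $\pa\Om$. Then there is a unique global solution with the regularity of a strong solution. Its density is uniformly bounded, and for $t\ge1$
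\begin{gather*}
\|\rho-\bar\rho\|_q+\|u\|_{W^{1,q}}+\Big(\int_t^\infty\|\dot u\|_{H^1}^2\,ds\Big)^{1/2}\le Ce^{-ct},\\
\|\na F\|_q+\|\na\curl u\|_q\le C(\|\rho\dot u\|_q+\|u\|_{W^{1,q}}).
\end{gather*}
\end{lemma}

\begin{lemma}\label{relax}
The solutions in Lemmas \ref{lCL} and \ref{lF} are relaxing.
\end{lemma}

\begin{proof}
In Lemma \ref{lF}, the regularity gives $m\in L^1(0,1)$. The stated estimates and the embedding $H^1\subset L^q$ give the rest of \eqref{H}.

For the classical solutions of Lemma \ref{lCL}, put $\vartheta=(6-q)/(2q)\in(0,1/2)$. By \eqref{c1} and \eqref{c3},
\[
\|\rho\dot u\|_q\le C\|\sqrt\rho\,\dot u\|_2^{\vartheta}(1+\|\na\dot u\|_2)^{1-\vartheta}.
\]
On $(0,1)$ the right side is $t^{-(1-\vartheta)/2}$ times a function bounded in $L^2$. So $m$ is bounded in $L^p(0,1)$ for some $p>1$. On $(1,\infty)$, \eqref{c1} and \eqref{c2} show that $e^{2\eta t}m$ is bounded in $L^2$ for small $\eta>0$. These bounds pass to weak limits. The renormalized continuity equation passes to the limit because the densities converge strongly.
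\end{proof}

Next we fix notation for potentials. Let $\alpha=1-d/q$ and $\omega_d=|\mathbb S^{d-1}|$. Let $\Gamma$ be the Newtonian kernel, so that
\[
\na\Gamma(x)=\frac{x}{\omega_d|x|^d},\qquad K(x):=\na^2\Gamma(x)=\frac1{\omega_d|x|^d}\Big(I-d\,\frac{x\otimes x}{|x|^2}\Big).
\]
For a bounded function $h$ with compact support, set
\[
V[h]=\na\Gamma*h,\qquad E_r[h](x)=\int_{|y-x|>r}K(y-x)h(y)\,dy .
\]
The matrix $E_r[h]$ is symmetric and trace-free. We use $E:K=\sum_{i,j}E_{ij}K_{ij}$ and $|E|^2=E:E$.

\begin{lemma}\label{pot}
For $h$ supported in a fixed ball and $x,y$ in that ball,
\begin{gather}
\big|V[h](y)-V[h](x)-E_{|y-x|}[h](x)(y-x)\big|\le C\|h\|_\infty|y-x|,\label{p1}\\
|E_r[h](x)-E_{r'}[h](x)|\le C\|h\|_\infty|\log(r/r')|,\label{p2}\\
|E_r[h](x)-E_r[h](y)|\le C\|h\|_\infty\quad\text{if }|x-y|\le4r,\label{p3}\\
|\na V[h](x)-E_r[h](x)|\le C\|h\|_\infty+Cr^\alpha[h]_{C^\alpha}.\label{p4}
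\end{gather}
In particular $|E_r[h]|\le C\|h\|_\infty\log(L/r)$ for $r\le\diam\Om$.
\end{lemma}

\begin{proof}
Inequality \eqref{p2} follows from $|K(x)|\le C|x|^{-d}$. For \eqref{p1} and \eqref{p3}, split the integrals at distance $2|x-y|$, respectively $8r$, from $x$. Estimate the near part directly and apply Taylor's formula to the kernel in the far part. For \eqref{p4}, use $\na V[h]=hI/d+{\rm p.v.}\,K*h$ and the fact that $K$ has mean zero on spheres.
\end{proof}

We remove the boundary by reflection. Choose $\delta_0>0$ such that the nearest point projection $\pi$ onto $\pa\Om$ is smooth in $\mathcal U=\{\dist(x,\pa\Om)<3\delta_0\}$. Let $x^*=R(x)=2\pi(x)-x$. Then $R$ is a smooth involution of $\mathcal U$, and $DR=I-2n\otimes n$ on $\pa\Om$. Extend functions and vector fields from $\Om$ to $\Om\cup\mathcal U$ by
\[
h^e(x^*)=h(x),\qquad u^e(x^*)=DR(x)u(x)\qquad(x\in\Om\cap\mathcal U).
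\]
Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ where $\dist(x,\Om)\le\delta_0$ and vanishes where $\dist(x,\Om)\ge2\delta_0$. Put $\tilde h=\chi h^e$.

\begin{lemma}\label{refl}
Let $u\in W^{1,q}(\Om)$ with $u\cdot n=0$, $\curl u\in W^{1,q}$ and $f:=\div u\in L^\infty$. Put $m_1=\|u\|_{W^{1,q}}+\|\curl u\|_{W^{1,q}}$. Then $v=u^e-V[\tilde f]$ satisfies $\|v\|_{C^1(\overline\Om)}\le Cm_1$ and
\[
|v(y)-v(x)|\le Cm_1|y-x|\qquad(x\in\overline\Om,\ y\in\supp\chi).
\]
\end{lemma}

\begin{proof}
Let $V=V[\tilde f]$, $\delta(y)=\dist(y,\pa\Om)$ and $W(y)=V(y^*)-DR(y)V(y)$. We claim that, for $\delta(y)\le2\delta_0$,
\begin{equation}\label{W}
\|W\|_{C^{1,\alpha}(\pa\Om)}\le C\|f\|_q,\qquad |W(y)-W(\pi y)|\le C\delta(y)\|f\|_q .
\end{equation}
We have $\|V\|_\infty\le C\|f\|_q$, and a potential is smooth away from the support of its density. So we may assume that $\delta(y)$ is small, and we may multiply $\tilde f$ by an $R$-invariant cutoff that equals $1$ near $\pa\Om$. The resulting function $f_1$ is $R$-invariant. The change of variables $z\mapsto z^*$ gives $W(y)=\int k_0(y,z)f_1(z)\,dz$, where
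\[
k_0(y,z)=|\det DR(z)|\,\na\Gamma(y^*-z^*)-DR(y)\na\Gamma(y-z).
\]
For $y$ near $z$ write $y^*-z^*=Q(y,z)(y-z)$, with $Q$ smooth and $Q(z,z)=DR(z)$. Then $k_0(y,z)=\mathcal H(y,z,y-z)$, where $\mathcal H(y,z,\xi)$ is smooth for $\xi\ne0$ and homogeneous of degree $1-d$ in $\xi$. It vanishes when $y=z\in\pa\Om$, because $DR$ is orthogonal there. Hence
\[
|\na_y^jk_0(y,z)|\le C(\delta(y)+|y-z|)\,|y-z|^{1-d-j},\qquad j=0,1,2 .
\]
For $y\in\pa\Om$ this says $|\na_y^jk_0|\le C|y-z|^{2-d-j}$. The first bound in \eqref{W} is then the usual H\"older estimate for potentials of $L^q$ functions. For the second bound, we estimate $|k_0(y,z)-k_0(\pi y,z)|$ by
\[
C\delta(y)\big(|y-z|^{1-d}+|\pi y-z|^{1-d}\big).
\]
This follows from the case $j=0$ when $|z-\pi y|\le2\delta(y)$, and from the case $j=1$ otherwise. H\"older's inequality now gives \eqref{W}.

In $\Om$ we have $\div v=0$ and $\curl v=\curl u$. On $\pa\Om$ we have $W=2(V\cdot n)n$, so $v\cdot n=-\frac12W\cdot n$. Let $p$ be harmonic with $\pa_np=v\cdot n$. Schauder's estimate gives $\|\na p\|_{C^{1,\alpha}}\le Cm_1$. The field $v-\na p$ is tangent and divergence free, with curl in $W^{1,q}$. By div--curl regularity \cite{AS,vW}, its $W^{2,q}$ norm is at most $Cm_1$. This proves the $C^1$ bound.

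For $y\in\overline\Om$ with $\delta(y)\le 2\delta_0$ we have $v(y^*)=DR(y)v(y)-W(y)$. By \eqref{W}, $|v(y^*)-v(\pi y)|\le Cm_1\delta(y)$. For $x\in\overline\Om$ we have $\delta(y)\le|x-y^*|$ and $|x-\pi y|\le2|x-y^*|$, and the lemma follows.
\end{proof}

By Lemmas \ref{pot} and \ref{refl}, the velocity of a relaxing solution is log-Lipschitz, with a constant that is locally integrable in time. So $X(t,\cdot)$ is a well-defined homeomorphism of $\overline\Om$. By \cite{DL}, for almost every $y$ the function $t\mapsto\rho(X(t,y),t)$ solves
\begin{equation}\label{ode}
\frac{d\rho}{dt}=-\frac{\rho}{\nu(\rho)}\big(P(\rho)-P(\bar\rho)+F(X(t,y),t)\big).
\end{equation}
For strong solutions this holds for every $y$.

\section{A priori estimates (I): dissipation along a particle path}\label{s3}

Let $(\rho,u)$ be a relaxing solution. From now on, $C$ may depend on $\Om$, $q$, the physical coefficients, $\bar\rho$, $\hat\rho$, $\eta$ and $M$. It never depends on time, on the particle, or on the scale $r$. By \eqref{psi},
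\begin{equation}\label{div}
\div u=-\kappa\psi(\rho)+F/\nu(\rho).
\end{equation}
For a strong solution, \eqref{ode} gives $d\rho/dt\le-c(\rho-\bar\rho)+Cm$ whenever $\rho>\bar\rho$. By \eqref{H}, there is $\eta_1>0$ such that
\begin{equation}\label{over}
\|(\rho-\bar\rho)_+(t)\|_\infty\le Ce^{-\eta_1t}.
\end{equation}
Put $m_*(t)=m(t)+e^{-\eta_1t}$. Then $\int_t^\infty m_*\,ds$ decays exponentially.

Fix a particle path $X(t)=X(t,y)$ and a scale $0<r\le\diam\Om$. Let $N=\log(L/r)\ge1$. We treat two settings together.
\begin{enumerate}
\item[(A)] The viscosity $\lambda$ is constant. We put $\phi=\psi(\rho)$ and $b=m$.
\item[(B)] The solution is strong. We put $\phi=\max\{\psi(\rho),0\}$ and $b=Nm_*$.
\end{enumerate}
In both settings we write $E_r(t)=E_r[\tilde\phi(t)](X(t))$. The main estimate of this section is the following.

\begin{proposition}\label{pr1}
In settings {\rm(A)} and {\rm(B)}, for $0\le t_1<t_2$,
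\[
\int_{t_1}^{t_2}|E_r|^2\,dt\le CN+CN(t_2-t_1)+CN\int_{t_1}^{t_2}b\,dt .
\]
\end{proposition}

The proof uses three lemmas. The first isolates the main part of the velocity.

\begin{lemma}\label{split}
The function $e=\div u+\kappa\phi$ satisfies $\|e\|_\infty\le Cm$ in setting {\rm(A)} and $\|e\|_\infty\le Cm_*$ in setting {\rm(B)}. The field $z=u^e+\kappa V[\tilde\phi]$ satisfies
\begin{equation}\label{z}
|z(x')-z(x)|\le Cb\,|x'-x|\qquad(x\in\overline\Om,\ x'\in\supp\chi,\ |x'-x|\ge r).
\end{equation}
In setting {\rm(A)} the restriction $|x'-x|\ge r$ is not needed.
\end{lemma}

\begin{proof}
The bounds for $e$ follow from \eqref{div} and \eqref{over}. We have $z=v+V[\tilde e]$, with $v$ as in Lemma \ref{refl}. In setting (A), $e=F/\nu$, so $\|\tilde e\|_{C^\alpha}\le Cm$ and $V[\tilde e]$ is Lipschitz by \eqref{p4}. In setting (B), \eqref{p1} gives
\[
|V[\tilde e](x')-V[\tilde e](x)|\le CN\|e\|_\infty|x'-x|.\qedhere
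\]
\end{proof}

Fix a smooth function $0\le\zeta\le1$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Define
\[
w(x)=\zeta(|x|/r)\,|x|^{-d},\qquad B[h]=\int h(x)\,\big(V[h](x)-V[h](0)\big)\cdot\na w(x)\,dx .
\]
Note that $w$ vanishes for $|x|<r$ and that $|w|+|x||\na w|\le C|x|^{-d}$. Let
\[
\mathcal D(t)=\int\tilde\phi(x,t)\,w(x-X(t))\,dx,\qquad\text{so that}\qquad|\mathcal D|\le CN .
\]

\begin{lemma}\label{evol}
Let $S=(\psi(\rho)-\rho\psi'(\rho))\div u$ in setting {\rm(A)}. In setting {\rm(B)}, let $S$ be this function multiplied by $1_{\{\rho<\bar\rho\}}$. Then $\mathcal D$ is absolutely continuous and
\begin{equation}\label{Dp}
\mathcal D'+\kappa B\big[\tilde\phi(X(t)+\cdot,t)\big]\le\int\tilde S(x,t)\,w(x-X(t))\,dx+CbN .
\end{equation}
\end{lemma}

\begin{proof}
The renormalized continuity equation reads $\phi_t+\div(\phi u)=S$. It holds for test functions that need not vanish on $\pa\Om$. Transport it by $R$ and multiply by $\chi$. This gives, in $\R^d$,
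\[
\tilde\phi_t+\div(\tilde\phi\,u^e)=\tilde S+S_1,\qquad|S_1|\le C\|u\|_\infty\le Cb .
\]
Here $S_1$ is supported in $\supp\chi$ and comes from the derivatives of $\chi$ and of $\det DR$. Testing with $w(x-X(t))$, we obtain
\[
\mathcal D'=\int(\tilde S+S_1)\,w(x-X)\,dx+\int\tilde\phi\,\big(u^e(x)-u(X)\big)\cdot\na w(x-X)\,dx .
\]
Insert $u^e=-\kappa V[\tilde\phi]+z$. By \eqref{z}, the terms containing $S_1$ and $z$ are at most $CbN$.
\end{proof}

The next lemma is the source of the dissipation.

\begin{lemma}\label{square}
Let $h$ be supported in a fixed ball, with $|h|\le C$. Then
\[
\Big|B[h]-\frac{\omega_d}{2}\,|E_r[h](0)|^2\Big|\le CN .
\]
\end{lemma}

\begin{proof}
Write $E_s=E_s[h](0)$. By \eqref{p1}, replacing $V[h](x)-V[h](0)$ by $E_{|x|}x$ changes $B[h]$ by $O(N)$. The fields $\na w$ and $1_{\{|x|>r\}}\na|x|^{-d}$ differ only on $\{r<|x|<2r\}$, where $|E_{|x|}|\le CN$. So replacing the first by the second also changes $B[h]$ by $O(N)$. Since $E_s$ is trace-free,
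\[
(E_sx)\cdot\na|x|^{-d}=-d\,\frac{x\cdot E_sx}{|x|^{d+2}}=\omega_d\,E_s:K(x).
\]
Moreover $\frac{d}{ds}E_s=-\int_{|x|=s}Kh\,dS$ for almost every $s$. Therefore, up to an error $O(N)$, $B[h]$ equals
\[
\omega_d\int_{|x|>r}E_{|x|}:K(x)\,h(x)\,dx=-\omega_d\int_r^\infty E_s:\frac{dE_s}{ds}\,ds=\frac{\omega_d}2|E_r|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr1}]
We have $|S|\le C(1+b)$. So Lemmas \ref{evol} and \ref{square} give
\[
\mathcal D'+\frac{\kappa\omega_d}{2}|E_r|^2\le CN+CbN .
\]
Integrate in time and use $|\mathcal D|\le CN$.
\end{proof}

\section{A priori estimates (II): a sharp inequality in the plane}\label{s4}

For $d=2$ we can remove the factor $N$ in front of $t_2-t_1$.

\begin{proposition}\label{pr2}
Let $d=2$ and assume \eqref{K}. In setting {\rm(B)}, for $0\le t_1<t_2$,
\[
\int_{t_1}^{t_2}|E_r|^2\,dt\le CN+C(t_2-t_1)+CN\int_{t_1}^{t_2}b\,dt .
\]
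\end{proposition}

We start with an inequality on an interval.

\begin{lemma}\label{line}
For every measurable $g:(0,\pi)\to[0,1]$,
\[
J(g):=\int_0^\pi\!\!\int_0^\pi g(\theta)\,(1-g(\theta'))\sin\big(2|\theta-\theta'|\big)\,d\theta\,d\theta'\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\Delta(\theta,\theta')=g(\theta)+g(\theta')-2g(\theta)g(\theta')$. Then
\[
J(g)=\iint_{\theta<\theta'}\Delta(\theta,\theta')\sin2(\theta'-\theta)\,d\theta\,d\theta' .
\]
For $\theta<\theta'$ we have
\[
\frac\pi4\sin2(\theta'-\theta)=\int_0^\pi\sin(\theta'-\theta)\sin(\theta''-\theta)\sin(\theta''-\theta')\,d\theta'' .
\]
The integrand is negative for $\theta''\in(\theta,\theta')$ and positive for $\theta''\notin[\theta,\theta']$. Its absolute value is symmetric in the three angles. Order them as $\theta_1<\theta_2<\theta_3$, and write $g_i=g(\theta_i)$ and $\Delta_{ij}=\Delta(\theta_i,\theta_j)$. We get
\[
\frac\pi4J(g)=\iiint_{\theta_1<\theta_2<\theta_3}(\Delta_{12}+\Delta_{23}-\Delta_{13})\prod_{i<j}\sin(\theta_j-\theta_i)\,d\theta_1d\theta_2d\theta_3 .
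\]
Finally,
\[
\Delta_{12}+\Delta_{23}-\Delta_{13}=2g_1(1-g_2)g_3+2(1-g_1)g_2(1-g_3)\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{plane}
Let $h:\R^2\to[0,1]$ be measurable, with compact support in $\R^2\setminus\{0\}$. Let $E=\int Kh\,dx$. Then
\begin{equation}\label{geo}
\int\frac{h}{|x|^2}\,dx+\int h\,\big(V[h](x)-V[h](0)\big)\cdot\na|x|^{-2}\,dx\ge\pi|E|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta\in[0,\pi]$ be the angle between $x$ and $y$. The second integral in \eqref{geo} equals $-\frac1\pi\iint k_1(x,y)h(x)h(y)\,dx\,dy$, where
\[
k_1(x,y)=\Big(\frac{x-y}{|x-y|^2}+\frac{y}{|y|^2}\Big)\cdot\frac{x}{|x|^4}=\frac{|x|\cos\vartheta-|y|\cos2\vartheta}{|x|^2|y|\,|x-y|^2}.
\]
Also
\[
\pi|E|^2=\frac1{2\pi}\iint\frac{\cos2\vartheta}{|x|^2|y|^2}\,h(x)h(y)\,dx\,dy .
\]
Symmetrize in $x$ and $y$, and use $|x-y|^2=|x|^2+|y|^2-2|x||y|\cos\vartheta$. The second integral minus $\pi|E|^2$ becomes $-\frac1{2\pi}\iint k\,h(x)h(y)\,dx\,dy$, where
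\[
k(x,y)=k_1(x,y)+k_1(y,x)+\frac{\cos2\vartheta}{|x|^2|y|^2}=\frac{4\cos\vartheta\sin^2\vartheta}{|x|\,|y|\,|x-y|^2}.
\]
For a fixed direction of $y$ we have $\int_0^\infty|x-y|^{-2}\,d|y|=(\pi-\vartheta)/(|x|\sin\vartheta)$. Hence $\int|k|\,dy\le C|x|^{-2}$ and
\[
\int k(x,y)\,dy=\frac4{|x|^2}\int_0^\pi(\pi-\vartheta)\sin2\vartheta\,d\vartheta=\frac{2\pi}{|x|^2}.
\]
So the difference of the two sides of \eqref{geo} is the absolutely convergent integral
\begin{equation}\label{cut}
\frac1{2\pi}\iint k(x,y)\,h(x)\,(1-h(y))\,dx\,dy .
\end{equation}

Parametrize a pair $(x,y)$ by the line through it. Thus $x=p\xi+\tau\xi^\perp$ and $y=p\xi+\tau'\xi^\perp$, with $p>0$ and $\xi\in\mathbb S^1$. Then $dx\,dy=|\tau-\tau'|\,d\tau\,d\tau'\,dp\,d\xi$; see \cite{San}. Put $\tau=-p\cot\theta$ and $\tau'=-p\cot\theta'$, with $\theta,\theta'\in(0,\pi)$. Then
\[
\vartheta=|\theta-\theta'|,\qquad d\tau=\frac{|x|^2}p\,d\theta,\qquad d\tau'=\frac{|y|^2}p\,d\theta',\qquad |x||y|\sin\vartheta=p|\tau-\tau'| .
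\]
It follows that
\[
k\,dx\,dy=\frac2p\sin\big(2|\theta-\theta'|\big)\,d\theta\,d\theta'\,dp\,d\xi .
\]
Therefore \eqref{cut} equals $\frac1\pi\iint J(g_{p,\xi})\,p^{-1}\,dp\,d\xi$, where $g_{p,\xi}(\theta)=h(p\xi-p\cot\theta\,\xi^\perp)$. This is nonnegative by Lemma \ref{line}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr2}]
Let $h=\tilde\phi(X(t)+\cdot,t)$. By \eqref{K}, $0\le h\le1$, and $\psi-\rho\psi'\ge1$ for $0\le\rho<\bar\rho$. Since $\div u=-\kappa\phi+e$, this gives $S\le-\kappa\phi+C|e|$. Thus \eqref{Dp} yields
\[
\mathcal D'+\kappa\Big(\int hw\,dx+B[h]\Big)\le CbN .
\]
Let $h_1=h1_{\{|x|>r\}}$. Then $|V[h]-V[h_1]|\le Cr$, so replacing $V[h]$ by $V[h_1]$ changes $B[h]$ by $O(1)$. On $\{r<|x|<2r\}$, \eqref{p1} and \eqref{p2} give $|V[h_1](x)-V[h_1](0)|\le Cr(1+|E_r|)$. So replacing $w$ by $|x|^{-2}$ in $\{|x|>r\}$ changes the bracket by $O(1+|E_r|)$. Lemma \ref{plane}, applied to $h_1$, now gives
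\[
\mathcal D'+\kappa\pi|E_r|^2\le C(1+|E_r|)+CbN .
\]
Absorb the term $C|E_r|$ by Young's inequality and integrate in time.
\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}\label{s5}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}

We work in setting (B). Here constants may also depend on $\|\na\rho_0\|_q$.

First we bound the density gradient in terms of $\Lambda$. The gradients of $X(t,\cdot)$ and of its inverse are bounded by $e^{\Lambda(t)}$. Since $\|\div u\|_\infty\le C(1+m)$, their Jacobians are bounded by $e^{C(1+t)}$. The right side of \eqref{ode} is Lipschitz in $\rho$ with constant $C(1+m)$, and Lipschitz in $F$ with constant $C$. Differentiating \eqref{ode} in $y$ and using Gronwall's inequality gives
\[
\|\na(\rho\circ X)(t)\|_q\le e^{C(1+t)}\Big(\|\na\rho_0\|_q+e^{\Lambda(t)}\int_0^t\|\na F\|_q\,ds\Big).
\]
Returning to Eulerian variables, we obtain
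\begin{equation}\label{grad}
\|\na\rho(t)\|_q\le e^{C(1+t)+2\Lambda(t)} .
\end{equation}
It remains to bound $\Lambda$.

By \eqref{div}, $\|\div u\|_{C^\alpha}\le C(1+m)(1+\|\na\rho\|_q)$. Fix $T\ge1$ and choose $r$ so that
\begin{equation}\label{N}
N=C_1(1+T+\Lambda(T)).
\end{equation}
By \eqref{grad}, the constant $C_1\ge1$ can be chosen independently of $T$ so that $r^\alpha(1+\|\na\rho(t)\|_q)\le1$ on $[0,T]$. Lemmas \ref{refl} and \ref{split} and \eqref{p4} then show that, along every path and for almost every $t\le T$,
\begin{equation}\label{du}
|\na u(X(t),t)|\le\kappa|E_r(t)|+CNm_*(t)+C(1+m(t)).
\end{equation}

Put $\ell=N$ in the situation of Theorem \ref{th1}, and $\ell=1$ in that of Theorem \ref{th2}. Let $1\le t_0\le T$ and $I_k=[2^kt_0,2^{k+1}t_0]\cap[0,T]$ for $k\ge0$. By Proposition \ref{pr1} or \ref{pr2} and the Cauchy--Schwarz inequality,
\[
\int_{I_k}|E_r|\,dt\le C\sqrt{N|I_k|}+C\sqrt\ell\,|I_k|+CN\Big(|I_k|\int_{I_k}m_*\,dt\Big)^{1/2}.
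\]
Sum over $k$, use \eqref{du}, and take the supremum over all paths. This gives
\begin{equation}\label{Lam}
\Lambda(T)\le\Lambda(t_0)+C(1+T)+C\sqrt{NT}+C\sqrt\ell\,T+C\epsilon(t_0)N,
\end{equation}
where $C$ does not depend on $t_0$ or $T$, and
\[
\epsilon(t_0)=\int_{t_0}^\infty m_*\,dt+\sum_{k\ge0}\Big(2^kt_0\int_{2^kt_0}^\infty m_*\,dt\Big)^{1/2}.
\]
The tails of $m_*$ decay exponentially, so $\epsilon(t_0)\to0$ as $t_0\to\infty$. Fix $t_0$ such that $CC_1\epsilon(t_0)\le1/2$. Note that $\Lambda(t_0)$ and $\Lambda(T)$ are finite, because the solution is strong. Insert \eqref{N} in \eqref{Lam} and use Young's inequality. For all $T\ge t_0$ we obtain
\[
\Lambda(T)\le C(1+T)^2\quad\text{if }\ell=N,\qquad\Lambda(T)\le C(1+T)\quad\text{if }\ell=1 .
\]
Together with \eqref{grad}, this proves the upper bounds in both theorems.

The lower bound in \eqref{two} follows from the argument of \cite{LX,CL}. The derivative of $\|\rho-\bar\rho\|_2^2$ is $-\int\rho^2\div u\,dx=O(m)$. Hence \eqref{H} gives $\|\rho-\bar\rho\|_2^2\le Ce^{-\eta t}$. By \eqref{ode}, a vacuum point persists. So the Gagliardo--Nirenberg inequality gives
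\[
\bar\rho\le\|\rho-\bar\rho\|_\infty\le C\|\rho-\bar\rho\|_2^{\vartheta}\|\na\rho\|_q^{1-\vartheta}
\]
for some $\vartheta\in(0,1)$, and the lower bound follows. \qed

\subsection{Proof of Theorem \ref{th3}}

We work in setting (A). By Lemma \ref{split} and \eqref{p1}, for $x,x'\in\overline\Om$,
\begin{equation}\label{lin}
\big|u(x')-u(x)+\kappa E_{|x'-x|}[\tilde\phi](x)(x'-x)\big|\le C(1+m)|x'-x| .
\end{equation}
Let $\delta(t)=|X(t,y)-X(t,y')|$ and $n(t)=\log(L/\delta(t))\ge1$. Fix $t_1\ge0$ and take $r=\delta(t_1)$, so that $N=n(t_1)$. By \eqref{lin} and \eqref{p2},
\[
|n'(t)|\le\kappa|E_r(t)|+C|n(t)-n(t_1)|+C(1+m).
\]
Proposition \ref{pr1} and \eqref{H} give $\int_{t_1}^{t_1+1}|E_r|\,dt\le C\sqrt{n(t_1)}$. By Gronwall's inequality, $|n(t)-n(t_1)|\le C\sqrt{n(t_1)}$ on $[t_1,t_1+1]$. Hence
\[
\big|\sqrt{n(t)}-\sqrt{n(t_1)}\big|\le C\qquad(t_1\le t\le t_1+1).
\]
Summing over unit intervals proves \eqref{mod}. It follows that $n(t)\ge n(0)-2C(1+t)\sqrt{n(0)}$, and that the same holds with $n(t)$ and $n(0)$ interchanged. These are the two moduli of continuity. \qed

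\subsection{Proof of Corollary \ref{cor}}

Parts (i) and (iii) follow from Lemma \ref{relax}, Theorems \ref{th1}--\ref{th3} and Remark \ref{rK}.

In (ii) the solution is axisymmetric by uniqueness. Let $\Sigma$ be the meridian section of $\Om$, let $u^m$ be the meridional part of $u$, and let $u_{\rm rad}$ be its radial component. Sobolev norms on $\Om$ and on $\Sigma$ are equivalent for axisymmetric quantities. The field $u^m$ is tangent to $\pa\Sigma$, and its planar curl is a component of $\curl u$. Equation \eqref{ode} holds along its paths. Its planar divergence is $\div u-u_{\rm rad}/|x'|$, where $|x'|$ is the distance to the axis. The last term has $W^{1,q}(\Sigma)$ norm at most $Cm$. We include it in $e$ in Lemma \ref{split}, and its product with $\phi$ in $S_1$ in Lemma \ref{evol}. With this change, Sections \ref{s3}, \ref{s4} and the proof of Theorem \ref{th2} apply to $(\rho,u^m)$ on $\Sigma$, and give \eqref{two}. \qed

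\section{Proof of Theorem \ref{th4}}\label{s6}

For $x=(x',x_3)$ with $x'\ne0$ and $x_3>0$, we use the coordinates
\[
Z=(Z_1,Z_2)=(\log|x'|,\log x_3),\qquad s=-\log|x|,\qquad\Theta=Z_1-Z_2 .
\]
As functions of $Z$, the variables $s$ and $\Theta$ are Lipschitz, with $|\na_Zs|\le1$ and $\na_Zs\cdot(1,1)=-1$. Conversely, $Z=-s(1,1)+G(\Theta)$ with $|G'|\le1$. Let
\[
\varphi(s)=\tfrac1{10}\sqrt{1+s}\,\sin\log(1+s)\quad(s\ge0),\qquad\varphi(s)=0\quad(s<0).
\]
Then $|\varphi'(s)|\le\frac15(1+s)^{-1/2}$ for $s>0$.

\medskip\noindent\emph{Step 1. The solution.}
Let $\mathcal O_0=\{x\in\Om:|x'|<e^{\varphi(s)}|x_3|\}$. Take $u_0=0$ and $\rho_0=\rho_*1_{\Om\setminus\mathcal O_0}$. The energy is $O(\rho_*^\gamma)$, so Lemma \ref{lCL} applies when $\rho_*>0$ is small. Approximate $\rho_0$ by smooth positive densities that are invariant under orthogonal maps of $x'$ and under $x_3\mapsto-x_3$. By uniqueness, the classical solutions keep these symmetries. We thus obtain a symmetric relaxing solution. Its flow preserves the origin, the axis and the plane $\{x_3=0\}$. We work in setting (A) on an interval $[0,T]$ with $T\le1$ so small that
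\[
\epsilon:=\int_0^T(1+m)\,dt
\]
is small. The constants below do not depend on $T$.

Let $\mathcal O_t=X(t,\mathcal O_0)$. By \eqref{ode}, $\rho=0$ almost everywhere on $\mathcal O_t$. Let $\varrho(t)$ solve \eqref{ode} with $y=0$ and $\varrho(0)=\rho_*$. Then $\rho_*/2\le\varrho\le2\rho_*$ on $[0,T]$. Theorem \ref{th3} gives $|X(t',y)|\le C|X(t,y)|^{1/2}$ for $t,t'\le T$. Since $\|F\|_{C^\alpha}\le Cm$, comparison in \eqref{ode} shows that $|\rho-\varrho|\le C|x|^{\alpha/2}$ almost everywhere outside $\mathcal O_t$. Hence, in $\Om$,
\begin{equation}\label{patch}
\kappa\phi=c_0(t)+c_1(t)1_{\mathcal O_t}+O(|x|^{\alpha/2}),\qquad c_1=P(\varrho)/\nu\in[C^{-1},C].
\end{equation}
Define $H(t,s)=0$ for $s\le0$, and
\[
H(t,s)=c_1(t)\int_{e^{-s}<|y|<1}\frac{3y_3^2-|y|^2}{4\pi|y|^5}\,1_{\mathcal O_t}(y)\,dy\qquad(s>0).
\]
Then $|\pa_sH|\le C$. By \eqref{patch} and symmetry,
\begin{equation}\label{diag}
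-\kappa E_{|x|}[\tilde\phi](0)=H(t,s)\operatorname{diag}(-\tfrac12,-\tfrac12,1)+O(1).
\end{equation}

\medskip\noindent\emph{Step 2. The velocity of the interface.}
For $\sigma>0$, let $Z(t,\sigma)$ be the position of the particle that starts at $(s,\Theta)=(\sigma,\varphi(\sigma))$. These particles form the interface $\pa\mathcal O_t\cap\Om\cap\{x_3>0\}$. We claim that
\begin{equation}\label{vel}
\big|\pa_tZ-H(t,s)(-\tfrac12,1)\big|\le C(1+m)(1+g)
\end{equation}
for each of the following two choices of $g$:
\begin{enumerate}
\item[(a)] $g=|\Theta|$;
\item[(b)] $g$ is the oscillation of $\Theta$ over the interface points whose $s$-coordinate lies in $[s-1,s+1]$.
\end{enumerate}

Let $x$ be the position of the particle. Apply \eqref{lin} to the points $0$ and $x$, and use \eqref{diag}. This proves \eqref{vel} with $g=0$ when $|\Theta|\le3$. For all $\Theta$ it also proves \eqref{vel} with $g=0$ for the larger of the two coordinates.

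Suppose $\Theta>3$, and let $x^0=(x',0)$. Since $u_3(x^0)=0$, \eqref{lin} gives
\[
\pa_tZ_2=u_3(x)/x_3=-\kappa\big(E_{x_3}[\tilde\phi](x^0)\big)_{33}+O(1+m).
\]
By \eqref{p2} and \eqref{p3},
\[
E_{x_3}[\tilde\phi](x^0)=E_{|x|}[\tilde\phi](0)+O(1)+\mathcal I,\qquad
\mathcal I=\int_{x_3<|y-x^0|<|x|/4}K(y-x^0)\tilde\phi(y)\,dy .
\]
If $\Theta<-3$, we argue in the same way with $x^0=(0,x_3)$, where the horizontal velocity vanishes, and with $|x'|$ in place of $x_3$. Clearly $|\mathcal I|\le C|\Theta|$, which proves (a).

From (a) and $|H|\le Cs$ we get $|\pa_tZ|\le C(1+m)(1+|Z|)$. So, for small $\epsilon$,
\begin{equation}\label{crude}
|Z(t,\sigma)-Z(0,\sigma)|\le C\epsilon(1+\sigma),\qquad \tfrac12\le\frac{1+s}{1+\sigma}\le2,\qquad|\Theta|\le C(1+s).
\end{equation}
In particular (b) follows from (a) when $s\le1$. For $s>1$, the domain of integration in $\mathcal I$ lies in $\Om$, and we can insert \eqref{patch}. The constant $c_0$ contributes nothing. The remainder contributes $O(|x|^{\alpha/2}|\Theta|)=O(1)$.

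If $\Theta>3$, the interface in the ball $\{|y-x^0|<|x|/4\}$ lies in the slab $\{|y_3|\le Ce^gx_3\}$. By symmetry, $1_{\mathcal O_t}$ is constant on the rest of the ball. Subtracting this constant, we bound its contribution by
\[
C\int_{x_3}^\infty\min\{1,e^gx_3/\tau\}\,\frac{d\tau}\tau\le C(1+g).
\]
If $\Theta<-3$, the same argument applies with the cylinder $\{|y'|\le Ce^g|x'|\}$ in place of the slab. This proves (b).

\medskip\noindent\emph{Step 3. Comparison with a Lipschitz flow.}
For $\sigma\in\R$, let $\bar Z(t,\sigma)$ solve
\[
\pa_t\bar Z=H(t,\bar s)(-\tfrac12,1),
\]
starting at $(s,\Theta)=(\sigma,\varphi(\sigma))$. Here $(\bar s,\bar\Theta)$ are the coordinates of $\bar Z$. The right side is Lipschitz in $\bar Z$ with constant $C$. Hence $\pa_\sigma\bar Z=-(1,1)+G'(\varphi)\varphi'+O(\epsilon)$. For small $\epsilon$ this gives
\begin{equation}\label{graph}
\tfrac12\le\pa_\sigma\bar s\le2,\qquad|\pa_\sigma\bar\Theta|\le\tfrac12 .
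\end{equation}
So the curve $\bar Z(t,\cdot)$ is a graph $\Theta=\varphi_t(s)$ with $|\varphi_t'|\le1$.

For $0<\delta<1$, let
\[
Y(t)=\sup_{\sigma>0}\frac{|Z(t,\sigma)-\bar Z(t,\sigma)|}{1+\delta\sigma}.
\]
This is bounded on $[0,T]$, by \eqref{crude} and the analogous bound for $\bar Z$. By \eqref{crude} again, every interface point satisfies $|\Theta-\varphi_t(s)|\le CY(t)(1+\delta s)$. Therefore, for the particle with label $\sigma$, the quantity $g$ in (b) is at most $2+CY(t)(1+\delta\sigma)$. Now \eqref{vel} gives
\[
Y(t)\le C\int_0^t(1+m)(1+Y)\,dt',
\]
with $C$ independent of $\delta$. Thus $Y\le C\epsilon$. Letting $\delta\to0$, we conclude that
\begin{equation}\label{close}
|Z(t,\sigma)-\bar Z(t,\sigma)|\le C\epsilon\qquad(\sigma>0,\ 0\le t\le T).
\end{equation}

Consequently, on the sphere $\{|x|=e^{-s}\}$ the interface lies in the band $|\Theta-\varphi_t(s)|\le C\epsilon$ and its mirror image. The poles belong to $\mathcal O_t$ and the equator does not. So, outside these bands, $\mathcal O_t$ coincides on the sphere with the double cone $\{\Theta<\varphi_t(s)\}$. Let $c=(1+e^{2\Theta})^{-1/2}$ be the cosine of the polar angle. A double cone with this opening contributes
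\[
c_1\int_c^1(3\tau^2-1)\,d\tau=c_1\,c(1-c^2)
\]
to $\pa_sH$. Since $|dc/d\Theta|=c(1-c^2)$, the bands contribute at most $C\epsilon$ times this amount. For small $\epsilon$ and $s>0$ we obtain
\begin{equation}\label{pos}
\pa_sH\ge0,\qquad\text{and}\qquad\pa_sH\ge C^{-1}\quad\text{if }|\varphi_t(s)|\le1 .
\end{equation}

\medskip\noindent\emph{Step 4. Counting the active scales.}
For large integers $k$, define $\sigma_k^\pm$ by $\log(1+\sigma_k^\pm)=2\pi k\pm\pi/2$. Write $\sigma_k=\sigma_k^+$. Then
\[
\varphi(\sigma_k^-)\le-1,\qquad\varphi(\sigma_k)\ge\tfrac1{10}\sqrt{\sigma_k},\qquad\varphi'\le C/\sqrt{\sigma_k}\ \text{ on }[\sigma_k^-,\sigma_k].
\]
We have
\[
\bar\Theta(t,\sigma)=\varphi(\sigma)-\tfrac32\mathcal A(t,\sigma),\qquad\mathcal A(t,\sigma)=\int_0^tH(t',\bar s(t',\sigma))\,dt' .
\]
By \eqref{graph} and \eqref{pos}, $\mathcal A$ is nonnegative and nondecreasing in both $t$ and $\sigma$. Hence $\bar\Theta(t,\sigma_k^-)\le-1$, and $\pa_\sigma\bar\Theta\le C/\sqrt{\sigma_k}$ on $[\sigma_k^-,\sigma_k]$.

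Suppose that $\frac32\mathcal A(t,\sigma_k)\le\varphi(\sigma_k)-1$, so that $\bar\Theta(t,\sigma_k)\ge1$. Then $|\bar\Theta|\le1$ on a subset of $[\sigma_k^-,\sigma_k]$ of measure at least $\sqrt{\sigma_k}/C$. On this subset $\bar s>0$, since $k$ is large. By \eqref{graph} and \eqref{pos},
\[
\pa_t\mathcal A(t,\sigma_k)=H(t,\bar s(t,\sigma_k))\ge\sqrt{\sigma_k}/C .
\]
Once the supposition fails, $\mathcal A(t,\sigma_k)$ is already at least $\sqrt{\sigma_k}/C$. Since $T\le1$, in either case
\[
\mathcal A(t,\sigma_k)\ge t\sqrt{\sigma_k}/C\qquad(0\le t\le T).
\]

Let $y_k$ be a point with $(s,\Theta)=(\sigma_k,\varphi(\sigma_k))$, and let $y_k'$ be its mirror image in $\{x_3=0\}$. By symmetry and \eqref{close},
\[
|X(t,y_k)-X(t,y_k')|=2e^{Z_2(t,\sigma_k)}\ge e^{-C\epsilon}\,|y_k-y_k'|\,e^{\mathcal A(t,\sigma_k)} .
\]
Finally, $\log(1/|y_k-y_k'|)=\sigma_k+\varphi(\sigma_k)+O(1)\le2\sigma_k$ for large $k$. Discarding finitely many $k$, we obtain Theorem \ref{th4}. \qed

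\begin{thebibliography}{99}

\bibitem{AS} C. Amrouche, N. Seloula, $L^p$-theory for vector potentials and Sobolev's inequalities for vector fields, Math. Models Methods Appl. Sci. 23 (2013), 37--92.

\bibitem{BC} H. Bahouri, J.-Y. Chemin, \'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides, Arch. Ration. Mech. Anal. 127 (1994), 159--181.

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984), 61--66.

\bibitem{BLL} A. L. Bertozzi, T. Laurent, F. L\'eger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, Math. Models Methods Appl. Sci. 22 (2012), 1140005.

\bibitem{CL} G. Cai, J. Li, Existence and exponential growth of global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D bounded domains, arXiv:2102.06348.

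\bibitem{DFP} R. Danchin, F. Fanelli, M. Paicu, A well-posedness result for viscous compressible fluids with only bounded density, Anal. PDE 13 (2020), 275--316.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{EJ} T. M. Elgindi, I.-J. Jeong, Symmetries and critical phenomena in fluids, Comm. Pure Appl. Math. 73 (2020), 257--316.

\bibitem{FJLL} X. Fan, S. Jiang, J. Li, B. L\"u, Global dynamics of large smooth solutions to the two-dimensional compressible Navier--Stokes system with Navier-slip boundary conditions, arXiv:2611.20264.

\bibitem{FL} X. Fan, J. Li, Global classical solutions to compressible Navier--Stokes systems with vacuum under non-slip boundary conditions, arXiv:2112.13708.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.

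\bibitem{H95} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

\bibitem{H05} D. Hoff, Compressible flow in a half-space with Navier boundary conditions, J. Math. Fluid Mech. 7 (2005), 315--338.

\bibitem{HS} D. Hoff, M. M. Santos, Lagrangean structure and propagation of singularities in multidimensional compressible flow, Arch. Ration. Mech. Anal. 188 (2008), 509--543.

\bibitem{HLX} X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, Comm. Pure Appl. Math. 65 (2012), 549--585.

\bibitem{KS} A. Kiselev, V. \v Sver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, Ann. of Math. 180 (2014), 1205--1220.

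\bibitem{LX} J. Li, Z. Xin, Some uniform estimates and blowup behavior of global strong solutions to the Stokes approximation equations for two-dimensional compressible flows, J. Differential Equations 221 (2006), 275--308.

\bibitem{LZ} X. Liao, S. M. Zodji, Global-in-time well-posedness of the compressible Navier--Stokes equations with striated density, arXiv:2405.11900.

\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.

\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{MV} M. S. Melnikov, J. Verdera, A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs, Internat. Math. Res. Notices 1995, no. 7, 325--331.

\bibitem{San} L. A. Santal\'o, Integral Geometry and Geometric Probability, Addison--Wesley, 1976.

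\bibitem{VK} V. A. Vaigant, A. V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, Siberian Math. J. 36 (1995), 1108--1141.

\bibitem{vW} W. von Wahl, Estimating $\na u$ by $\div u$ and $\curl u$, Math. Methods Appl. Sci. 15 (1992), 123--143.

\end{thebibliography}
\end{document}
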